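\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\Sc}{\mathbf{S}_c}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\KW}{K^{W}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\text{-}\mathbf{Mod}}
\newcommand{\mdd}{\mathbf{Mod}\text{-}}
\newcommand{\lt}[1]{\overset{\mathbf{L}}{\underset{#1}{\otimes}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
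\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Hodge decomposition for the stable homology of automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Djament's decomposition of the stable homology of automorphism groups of free groups, over any commutative ring and for all analytic contravariant coefficients. The argument uses the contractibility of the outer space of a free product and standard tools of algebraic $K$-theory. Galatius's theorem is not assumed: it comes out as the case of constant coefficients.

\begin{center}\textbf{R\'esum\'e}\end{center}

Nous donnons une preuve courte de la d\'ecomposition de Hodge de Djament, \`a partir de l'outre-espace d'un produit libre et d'outils usuels de $K$-th\'eorie. Le th\'eor\`eme de Galatius est red\'emontr\'e au passage.
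\end{abstract}

\noindent{\em MSC 2020:} 20J06, 18A25, 19D10, 20F28 (20E08, 55P47).

\smallskip
\noindent{\em Keywords:} automorphisms of free groups, stable homology, polynomial functors, outer space, Waldhausen $K$-theory.

\section*{Introduction}

Write $\Aut_n$ for the automorphism group of the free group $\Z^{*n}$. Galatius \cite{Gal} proved that these groups have the same stable homology as the symmetric groups. Building on this, Djament \cite{Dj} expressed their stable homology with polynomial contravariant coefficients through functor homology. The purpose of this article is to obtain both results by one short argument.

\subsubsection*{Hodge decomposition}

Let $\gr$ be the category of finitely generated free groups, $\kk$ a commutative ring and $\mathfrak a_\kk$ the functor $A\mapsto A_{ab}\otimes\kk$. For a functor $F$ from $\gr^{op}$ to $\kk$-modules, put $H^{st}_*(F)=\colim_n H_*(\Aut_n;F(\Z^{*n}))$.

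\begin{thi}[{Djament \cite[th\'eor\`eme 2.10]{Dj}}]\label{main}
If $F$ is analytic, there is an isomorphism, natural in $F$,
\[H_*^{st}(F)\simeq\mathbb{H}_*\Big(\kk\lt{\Sy_\infty}\bigoplus_{n\geq 0}\Sigma^n\big(F\lt{\gr}\mathfrak{a}_\kk^{\otimes n}\lt{\Sy_n}\kk_\epsilon\big)\Big),\]
where $\Sy_\infty$ acts trivially and $\kk_\epsilon$ is the sign representation.
\end{thi}

We also prove the companion decomposition \cite[th\'eor\`eme 2.7]{Dj}, which needs no analyticity (Theorem~\ref{th-sc}). The explicit computations of \cite{Dj} are deduced there from Theorem~\ref{main}, homological stability \cite{RWW} and Vespa's extension groups \cite{Ves}; we do not repeat them.

The proof studies the monoid $M(X,Y)$ of ways to attach $1$-cells to a graph $X$ over a connected graph $Y$. It rests on three observations.
\begin{enumerate}
\item After stabilising the rank, group completing $M(*,Y)$ amounts to inverting one idempotent. Polynomial functors do not detect this.
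\item The group completion of $M(X,Y)$ does not depend on $X$. This is nearly formal when $X$ is a finite set, and outer space reduces the general case to that one. It follows that the group completion is a retract of the Waldhausen $K$-theory of a category of graphs and forest collapses.
\item When this $K$-theory is filtered by the number of cells, only graphs with at most one edge contribute. They assemble to $\Sigma^\infty_+Y$.
\end{enumerate}

\subsubsection*{Organisation of the article}

Part~\ref{p1} lists the classical results that we use and derives the decompositions from Theorems~\ref{th-comp} and~\ref{th-K}. Part~\ref{p2} proves the former, which is the first observation. Part~\ref{p3} proves the latter, from the other two.

\subsubsection*{Links with other work}

From \cite{Dj} we keep the idea of identifying a Kan extension with the chains on $\Omega^\infty\Sigma^\infty BA$ and then applying the Snaith splitting, as well as the use of groups containing $A$ as a retract. The proof in \cite{Dj} also relies on the framework of \cite{DV}, a non-additive form of Scorichenko's criterion, Nielsen theory for groups with operators, a poset of decompositions, and Galatius's theorem. None of these is needed here. (The assertion made there about that poset is in fact incorrect; see Remark~\ref{rq}.) Our only geometric input is the theorem of Guirardel and Levitt \cite{GL}. It is the analogue for free products of the theorem of Culler and Vogtmann \cite{CV}, from which Galatius's own proof starts.

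Graphs over a background space were applied to this problem by Randal-Williams \cite{RW}. He sketches their stable homology by extending the scanning method of \cite{Gal}, and deduces the cohomology with coefficients in Schur functors of the abelianisation, rationally or at large primes. Lindell \cite{Lin} extends the rational result to bivariant coefficients. The recent articles \cite{Aro,Kat} take Djament's decomposition as an input.

Several of our techniques are borrowed. Lemma~\ref{pira} is Pirashvili's vanishing lemma \cite{Pir}. Proposition~\ref{plusS} follows the scheme of Waldhausen \cite[\S1.8]{Wal}, and collapses are the one-dimensional case of his simple maps. Lemmas~\ref{resol} and~\ref{filt} are modelled on Quillen's resolution theorem and rank filtration \cite{Q1,Q2}; we filter by indecomposable summands, as Steinebrunner \cite{Ste} does for cobordism categories. A different Waldhausen construction on graphs appears in \cite{BCGP}. We understand that Barkan and Steinebrunner have announced an approach to Galatius's theorem through modular $\infty$-operads, which we have not been able to compare with ours.

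\part{Stable homology}\label{p1}

\section{Notation and general recollections}\label{s-rap}

\paragraph*{Functor categories}
Chains, homology and tensor products are taken over $\kk$ unless otherwise stated. We write $\C\md$ and $\mdd\C$ for the covariant and contravariant functors from a small category $\C$ to $\kk$-modules. The functor $P_B=\kk[\C(B,-)]$ is projective and $F\otimes_\C P_B=F(B)$.

A functor on $\gr$ is {\em reduced} if it vanishes on the trivial group. A functor $F\in\mdd\gr$ is {\em polynomial of degree $\leq d$} if $\prod_{i=0}^d(1-F(\kappa_i))$ is zero on every $F(B_0*\dots*B_d)$, where the endomorphism $\kappa_i$ kills $B_i$ and fixes the other factors. It is {\em analytic} if it is a filtered colimit of polynomial functors.

\paragraph*{Monoids and spectra}
Diagrams, limits and colimits of spaces and spectra are meant in the homotopy coherent sense. A category is identified with its classifying space, and {\em monoid} means $E_\infty$-monoid. We write $\KK$ for the left adjoint of $\Omega^\infty$, from monoids to connective spectra. It preserves colimits. Geometric realisations of monoids are computed on underlying spaces, and the cofibre of a map of monoids $M\to N$ is the homotopy orbit space $N_{hM}$.
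\begin{itemize}
\item[(R1)] If $M$ is connected, then $M\simeq\Omega^\infty\KK(M)$. If $M$ is free on a space $Z$, then $\KK(M)\simeq\Sigma^\infty_+Z$ \cite{Seg}.
\item[(R2)] {\em Group completion:} $H_*(\Omega^\infty\KK(M))\simeq H_*(M)[\pi_0(M)^{-1}]$ \cite{MS}.
\item[(R3)] {\em Snaith splitting:} $\Sigma^\infty_+\Omega^\infty\Sigma^\infty Z\simeq\bigvee_{n\geq0}\Sigma^\infty(Z^{\wedge n})_{h\Sy_n}$, naturally in the pointed connected space $Z$ \cite{Sna,CMT}.
\end{itemize}

\paragraph*{Waldhausen categories}
Let $\C$ be a category with cofibrations and weak equivalences $w$. We write $w=i$ when these are the isomorphisms. The category $S_n\C$ is equivalent to that of flags of cofibrations $*\rightarrowtail c_1\rightarrowtail\dots\rightarrowtail c_n$. The coproduct makes $|wS_\bullet\C|$ a connected monoid, and we put $\KW(\C,w)=\Sigma^{-1}\KK|wS_\bullet\C|$. The $1$-simplices give a natural map $\KK(w\C)\to\KW(\C,w)$.
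\begin{itemize}
\item[(R4)] {\em Additivity:} a cofibration sequence $f'\rightarrowtail f\twoheadrightarrow f''$ of exact functors gives $f_*=f'_*+f''_*$ on $\pi_*\KW$ \cite[1.3.2, 1.4.2]{Wal}.
\end{itemize}

\paragraph*{Outer space}
Let $G=B_1*\dots*B_s*\Z^{*n}$, with $s\geq1$ and each $B_i$ a nontrivial object of $\gr$. Consider the $G$-trees, without inversions, that have finite quotient and trivial edge stabilisers, whose nontrivial vertex stabilisers are exactly the conjugates of the $B_i$, and whose other vertices have valence at least $3$.
\begin{itemize}
\item[(R5)] The isomorphism classes of these trees, ordered by equivariant collapse of edges, form a contractible poset \cite[\S4]{GL}.
\end{itemize}
This poset is the spine of the outer space of \cite{GL}, taken with its weak topology. For $G=B_1$ it is a point.

\section{Main results}

By a {\em $1$-complex} we mean a nonempty space with the homotopy type of a finite graph.

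\begin{nota}
For a $1$-complex $X$, let $M(X)$ be the moduli space ($\infty$-groupoid) of spaces $X'$ under $X$ that are obtained, up to equivalence, by attaching finitely many $1$-cells to $X$. Given a map from $X$ to a connected $1$-complex $Y$, let $M(X,Y)$ be the moduli space of its factorisations $X\to X'\to Y$ with $X'\in M(X)$. It is a monoid under $\cup_X$, and is functorial in the arrow $X\to Y$ by cobase change and composition. We put $K(X,Y)=\KK(M(X,Y))$.
\end{nota}

For $A\in\gr$ we have
\[M(*,BA)\simeq\coprod_{n\geq0}\Hom(\Z^{*n},A)_{h\Aut_n}.\]
This monoid is graded by the rank $n$. Let $x$ denote the circle, as a point of $M(*,*)$, and also its images in the other monoids. Adding $x$ defines a telescope and a natural map
\[U(A):=\hocolim_n\,\Hom(\Z^{*n},A)_{h\Aut_n}\longrightarrow\widehat U(A),\]
where $\widehat U(A)$ is the rank zero part of $\Omega^\infty K(*,BA)$. Since $F\otimes_\gr P_B=F(B)$ and derived tensor products commute with homotopy colimits,
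\begin{equation}\label{yoneda}
H^{st}_*(F)\simeq\mathbb H_*\big(F\lt{\gr}C_*U\big)\qquad\text{for all }F\in\mdd\gr.
\end{equation}

The next two theorems are proved in Parts~\ref{p2} and~\ref{p3} respectively.

\begin{thm}\label{th-comp}
If $F\in\mdd\gr$ is analytic, then $F\lt{\gr}C_*U\to F\lt{\gr}C_*\widehat U$ is a quasi-isomorphism.
\end{thm}

Each point $y$ of $Y$ induces $M(*,*)\to M(Y,Y)$. Evaluating at $x$ gives a natural map $Y\to M(Y,Y)$, $y\mapsto Y\vee_yS^1$.

\begin{thm}\label{th-K}
Let $Y=BA$ with $A\in\gr$.
\begin{enumerate}
\item Every map $X\to X_1$ of $1$-complexes over $Y$ induces an equivalence $K(X,Y)\to K(X_1,Y)$.
\item The map $\Sigma^\infty_+Y\to K(Y,Y)$ adjoint to $y\mapsto Y\vee_yS^1$ is an equivalence.
\end{enumerate}
\end{thm}

For trivial $A$, the second assertion and (R2) give Galatius's theorem.

\begin{cor}\label{cor-split}
In the derived category of $\gr\md$,
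\[C_*\widehat U\simeq C_*(B\Sy_\infty)\otimes\bigoplus_{n\geq0}\Sigma^n\big(\mathfrak a_\kk^{\otimes n}\lt{\Sy_n}\kk_\epsilon\big).\]
\end{cor}

\begin{proof}
Theorem~\ref{th-K} gives natural equivalences
\[K(*,BA)\simeq K(BA,BA)\simeq\Sigma^\infty_+BA\simeq\mathbb S\vee\Sigma^\infty BA.\]
Hence $\widehat U(A)\simeq\Omega^\infty_0\mathbb S\times\Omega^\infty\Sigma^\infty BA$. The first factor has the chains of $B\Sy_\infty$, by (R1) and (R2). For the second, use (R3) and the natural quasi-isomorphism $\tilde C_*(BA)\simeq\Sigma\mathfrak a_\kk(A)$. The sign comes from permuting the suspensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine \eqref{yoneda}, Theorem~\ref{th-comp} and Corollary~\ref{cor-split}.
\end{proof}

Over $\Q$ finite groups have no higher homology, so we obtain:

\begin{cor}
If $\kk=\Q$ and $F$ is analytic, then naturally
\[H^{st}_m(F)\simeq\bigoplus_{i+j=m}\Tor^\gr_i(F,\Lambda^j\mathfrak a_\Q).\]
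\end{cor}

Let $\Sc$ have the same objects as $\gr$, a morphism from $A$ to $G$ being a pair $A\xrightarrow{i}G\xrightarrow{p}A$ where $pi=\id$ and $i$ embeds $A$ as a free factor. This is the category $\Sc(\gr)$ of \cite{Dj}: replacing each generator $t$ of a complement of $i(A)$ by $t\cdot ip(t)^{-1}$ gives a complement killed by $p$. Let $\beta:\Sc^{op}\to\gr$ be the functor $(i,p)\mapsto p$. For $F\in\Sc\md$, the standard morphisms $\Z^{*n}\to\Z^{*(n+1)}$ define $H^{st}_*(F)$.

\begin{thm}[{Djament \cite[th\'eor\`eme 2.7]{Dj}}]\label{th-sc}
For every $F\in\Sc\md$, naturally,
\[H_*^{st}(F)\simeq\mathbb{H}_*\Big(\kk\lt{\Sy_\infty}\bigoplus_{n\geq0}\Sigma^n\big(\kk_\epsilon\lt{\Sy_n}(\beta^*\mathfrak a_\kk)^{\otimes n}\lt{\Sc}F\big)\Big).\]
\end{thm}

\begin{proof}
Put $U'(A)=\hocolim_n\Sc(A,\Z^{*n})_{h\Aut_n}$. As in \eqref{yoneda}, $H^{st}_*(F)$ is the homology of $C_*U'\otimes^{\mathbf L}_{\Sc}F$. Forgetting $i$ gives a natural map $U'\to\beta^*U\to\beta^*\widehat U$. By Corollary~\ref{cor-split}, it suffices to show that it is a homology equivalence at each $A$.

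We have $\coprod_n\Sc(A,\Z^{*n})_{h\Aut_n}\simeq M(BA,BA)$, a monoid whose $\pi_0$ is generated by $x$. So the map in question is the rank zero part of the forgetful map
\[f:R'=H_*(M(BA,BA))[x^{-1}]\longrightarrow R=H_*(M(*,BA))[\pi_0^{-1}].\]
Cobase change $j:R\to R'$ is an isomorphism, by Theorem~\ref{th-K}\,(1) and (R2). The composite $fj$ is multiplication by the class of $\id_A$, which is a unit of $R$. Hence $f$ is an isomorphism.
\end{proof}

\part{Homology of polynomial functors}\label{p2}

\section{A vanishing criterion \`a la Pirashvili}

\begin{lm}[Pirashvili]\label{pira}
Let $F\in\mdd\gr$ be polynomial of degree $\leq d$. Let $N_0,\dots,N_d\in\gr\md$ be reduced, all but the last having flat values. Then $\Tor^\gr_*(F,N_0\otimes\dots\otimes N_d)=0$.
\end{lm}

\begin{proof}
A reduced functor has a resolution by direct sums of functors $\bar P_B=\ker(P_B\to\kk)$. By flatness we may tensor these resolutions, so we may assume that $N_i=\bar P_{B_i}$. The tensor product is then the direct summand of $P_{B_0*\dots*B_d}$ cut out by $\prod_i(1-\kappa_i^*)$. It is projective, and $F\otimes_\gr-$ kills it.
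\end{proof}

\begin{pr}\label{crit}
Let $I,N\in\gr\md$ be reduced, $I$ having flat values, with natural associative products $I\otimes I\to I$ and $I\otimes N\to N$. Suppose that each algebra $I(A)$ has a unit, not necessarily natural in $A$, which acts as the identity on $N(A)$. Then $\Tor^\gr_*(F,N)=0$ for every analytic $F$.
\end{pr}

\begin{proof}
We may assume that $F$ is polynomial of degree $\leq d$. The bar complex
\[\dots\to I^{\otimes2}\otimes N\to I\otimes N\to N\to0\]
is a complex of functors. It is exact, because inserting the unit contracts it at each $A$. Tensoring it with $I^{\otimes j}$ resolves $I^{\otimes j}\otimes N$ by the functors $I^{\otimes l}\otimes N$ with $l>j$. Now $\Tor_*^\gr(F,I^{\otimes j}\otimes N)$ vanishes for all $j\geq d$ by Lemma~\ref{pira}. By descending induction it vanishes for all $j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-comp}]
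The ring $H_*U(A)$ is the rank zero part of $H_*(M(*,BA))[x^{-1}]$. By (R2), $H_*\widehat U(A)$ is its localisation at the commutative monoid $\pi=\pi_0U(A)$. The elements of $\pi$ are represented by finite sequences in $A$, multiplied by concatenation.

Let $e\in\pi$ be the class of a basis $(b_1,\dots,b_r)$ of $A$. Elementary automorphisms transform any sequence $(b_1,\dots,b_r,a_1,\dots,a_n)$ into $(b_1,\dots,b_r,1,\dots,1)$. So $eu=e$ for all $u\in\pi$. In particular $e$ is idempotent, and inverting $\pi$ is the same as setting $e=1$. Thus $H_qU\to H_q\widehat U$ is onto, and its kernel $N_q$ satisfies
\[N_q(A)=(1-e)\,H_qU(A).\]

The functors $N_q$ are reduced, since $e=1$ when $A$ is trivial. Put $I=N_0$. Then $I(A)$ is the augmentation ideal of $\kk[\pi]$, hence a free $\kk$-module, and it has the unit $1-e$. Proposition~\ref{crit} gives $\Tor^\gr_*(F,N_q)=0$ for all $q$. The cone of $C_*U\to C_*\widehat U$ is bounded below and its homology consists of the $N_q$, so $F\otimes^{\mathbf L}_\gr-$ annihilates it.
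\end{proof}

\part{Homotopy of small categories}\label{p3}

In this part $Y=BA$ with $A\in\gr$, and homology is integral.

\section{Outer space and change of base}

\subsection{A model for $M(X,Y)$}

Let $\R$ be the category of finite connected pointed unoriented graphs in which every vertex other than the base point has valence at least $3$. A morphism contracts the trees of a subforest and then applies an isomorphism. For $\Gamma\in\R$, let $L(\Gamma)$ be the set of half-edges at the base point. Let $\hat\Gamma\supset L(\Gamma)$ be obtained by removing the base point and giving each of these half-edges its own endpoint.

A morphism $f:\Gamma\to\Gamma'$ induces $f^*:L(\Gamma')\to L(\Gamma)$, where $f^*h$ is the first half-edge of the reduced path that starts at the base point, runs in the tree $f^{-1}(*)$ and leaves it by $h$. For $\phi\in X^{L(\Gamma)}$, contracting the forest gives an equivalence $X\cup_\phi\hat\Gamma\to X\cup_{\phi f^*}\hat\Gamma'$ under $X$. This is compatible with composition, so we obtain a map, natural in $X$,
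\[\theta:\hocolim_{\Gamma\in\R}X^{L(\Gamma)}\longrightarrow M(X).\]
Its base change along $M(X,Y)\to M(X)$ is
\begin{equation}\label{model}
N(X,Y):=\hocolim_{\Gamma\in\R}\;X^{L(\Gamma)}\times_{Y^{L(\Gamma)}}\Map(\hat\Gamma,Y)\longrightarrow M(X,Y).
\end{equation}

Suppose that $X\to BG$ is the covering associated with a $G$-set $E$. The term of $N(X,BG)$ indexed by $\Gamma$ is then the groupoid of principal $G$-coverings of $\hat\Gamma$ equipped with an equivariant map from the preimage of $L(\Gamma)$ to $E$. Glue the covering to $E$ along this map. Since a homotopy colimit of categories is their Grothendieck construction \cite[Theorem 1.2]{Tho}, we find
\[N(X,BG)\simeq\R_G(E).\]
Here an object of $\R_G(E)$ is a $G$-graph $T$ that contains $E$ among its vertices, is free outside $E$, and satisfies $(T/E)/G\in\R$. The morphisms are the equivariant maps that fix $E$ and cover a morphism of $\R$.

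\begin{lm}\label{outer}
For every $1$-complex $X$, the maps $\theta$ and \eqref{model} are equivalences.
\end{lm}

\begin{proof}
It suffices to treat $\theta$. Every $1$-complex is a retract of one with no simply connected component, so we may assume that $X=\coprod_iBB_i$ with all $B_i\neq1$. The fibre of $\theta$ over $X'$ is a product indexed by the components of $X'$. We may therefore assume that $X'=BG$, with $G=B_1*\dots*B_s*\Z^{*n}$.

The fibre is the part of $N(X,X')$ where $X\cup_\phi\hat\Gamma\to X'$ is an equivalence. This is the full subcategory of trees in $\R_G(E)$, where $E=\coprod_iG/B_i$. These are the trees of (R5), because in such a tree each $B_i$ fixes exactly one vertex, which determines the embedding of $E$. There is at most one morphism between two of them, since every vertex is the median of three points of $E$ and collapses preserve medians. The fibre is thus equivalent to the contractible poset of (R5).
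\end{proof}

\subsection{Independence of $X$}

\begin{proof}[Proof of Theorem~\ref{th-K}\,(1)]
It suffices to treat the inclusion $i:*\to X$ of a point.

Suppose first that $X$ is a finite set. As $Y$ is connected, $i$ has a retraction $q:X\to*$ over $Y$. A point is obtained from $X$ by attaching a tree, so $q$ defines an element $\eta$ of $M(X,Y)$. Adding $\eta$ is the map $X'\mapsto X'\cup_X*$. It factors as $rq_*$, where $r:M(*,Y)\to M(X,Y)$ is precomposition with $q$. Since $q_*i_*\simeq\id$, we have homotopies of self-maps of $M(X,Y)$
\[\eta+i_*q_*\simeq rq_*i_*q_*\simeq rq_*\simeq\eta+\id.\]
So $i_*q_*$ induces the identity of the ring $H_*(M(X,Y))[\pi_0^{-1}]$. By (R2) it induces a homology equivalence of the infinite loop space $\Omega^\infty K(X,Y)$, hence an equivalence. Therefore $i_*:K(*,Y)\to K(X,Y)$ is an equivalence.

In general, write $X$ as the realisation of a simplicial finite set $X_\bullet$ having $*$ as a vertex. Finite powers and base change commute with geometric realisation, so \eqref{model} gives $M(X,Y)\simeq|M(X_\bullet,Y)|$. Hence $K(X,Y)\simeq|K(X_\bullet,Y)|$, and the first case applies in every simplicial degree.
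\end{proof}

\subsection{Comparison with the $S_\bullet$-construction}

Let $\F_A$ be the category of groups under and over $A$ that are isomorphic to some $A\to A*\Z^{*n}\to A$. Its cofibrations are the inclusions of free factors. Thus $i\F_A\simeq M(Y,Y)$.

\begin{pr}\label{plusS}
The map $\KK(i\F_A)\to\KW(\F_A,i)$ is an equivalence.
\end{pr}

\begin{proof}
Write $S_n$ for $iS_n\F_A$, the groupoid of flags $A\subset G_1\subset\dots\subset G_n$ of free factors over $A$. The monoid $S_1$ maps to $S_n$ by $G\mapsto(A\subset\dots\subset A\subset G)$. It thereby acts on the fibres of the map $S_n\to S_{n-1}$ that forgets $G_n$.

Such a fibre is $M(X,Y)$ with $X=BG_{n-1}$, and $S_1$ acts through the cobase change $M(Y,Y)\to M(X,Y)$. This map is onto on $\pi_0$ because $X$ is connected. The monoid $M(X,Y)_{hS_1}$ is therefore connected. Its spectrum vanishes by Theorem~\ref{th-K}\,(1), so it is contractible by (R1). Hence $(S_n)_{hS_1}\simeq S_{n-1}$, and
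\[\KK(S_1)\to\KK(S_n)\to\KK(S_{n-1})\]
is a cofibre sequence. The last quotient of a flag splits the first map. By induction, the successive quotients give $\KK(S_n)\simeq\KK(S_1)^n$. This is Segal's condition, so $\Sigma\KK(S_1)\simeq|\KK(S_\bullet)|\simeq\KK|S_\bullet|$.
\end{proof}

\section{The $K$-theory of graphs}

Let $\C_A$ be the category of pointed simplicial $A$-sets of dimension $\leq1$ that are free away from the base point and have finite quotient. Its objects are oriented graphs, with no condition on valence or connectedness, and a morphism may send an edge to a vertex. The cofibrations are the injections. The weak equivalences $s$ are the {\em collapses}: the maps whose quotient by $A$ has contractible point inverses, that is, contracts the trees of a subforest. They satisfy the gluing axiom \cite[Proposition 2.1.3]{WJR}. Let $\C^c_A$ be the subcategory of connected graphs.

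Let $\C_{A,k}$ be the category of chains of collapses $\Gamma=(\Gamma_0\to\dots\to\Gamma_k)$, with termwise injections as cofibrations. The groupoid $iS_n\C_{A,k}$ is that of chains of $k$ morphisms in $sS_n\C_A$. Hence (cf.\ \cite[1.6.5]{Wal})
\begin{equation}\label{levels}
\KW(\C_A,s)\simeq\big|[k]\mapsto\KW(\C_{A,k},i)\big|,
\end{equation}
and likewise for connected graphs.

\subsection{Removing connectedness}

\begin{lm}\label{resol}
The map $\KW(\C^c_A,s)\to\KW(\C_A,s)$ is an equivalence.
\end{lm}

\begin{proof}
By \eqref{levels} we may fix $k$. For $\Gamma\in\C_{A,k}$, let $V$ be the pointed set of vertices of $\Gamma_0$. Attach the reduced cone on $V$ to each $\Gamma_j$. This gives a cofibration sequence of exact functors
\[\Gamma\rightarrowtail\Gamma\cup_VCV\twoheadrightarrow\Sigma V,\]
of which the last two take values in $\C^c_{A,k}$. Apply (R4) in $\C_{A,k}$ and in $\C^c_{A,k}$. On homotopy groups, the difference of these two functors is a two-sided inverse of the inclusion.
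\end{proof}

\subsection{Filtration by the number of cells}

Fix $k$. We view an object of $\C_{A,k}$ as the graph $\Gamma=\Gamma_0$ together with a subforest $\Phi$, whose edges are labelled by $1,\dots,k$. The forest consists of all vertices and of the edges that get contracted, and the label records the step at which this happens. The subobjects of $\Gamma$ are the invariant pointed subgraphs that meet each component of $\Phi$ in a connected or empty set.

Call $\Gamma$ {\em indecomposable} if the complement of the base point in $|\Gamma/A|$ is nonempty and connected. Every object is uniquely a wedge of indecomposables, and a subobject is a choice of a subobject in each summand. The {\em size} of $\Gamma$ is the number of cells of $\Gamma/A$ other than the base point.

Let $\X^m_\bullet\subset iS_\bullet\C_{A,k}$ consist of the flags whose last term has all its indecomposable summands of size $\leq m$. These simplicial monoids form an exhaustive filtration, and $\X^0_\bullet$ is trivial.

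For $\Gamma\neq*$, let $Z_\Gamma$ be the nerve of the poset of subobjects of $\Gamma$, modulo the chains that omit $*$ or omit $\Gamma$. Let $\mathcal P_\Gamma$ be the poset of subobjects other than $*$ and $\Gamma$. The nerve is contractible, and the collapsed part is the union of two cones on $\mathcal P_\Gamma$. So $Z_\Gamma$ is a double suspension of $\mathcal P_\Gamma$, equal to $S^1$ if $\mathcal P_\Gamma$ is empty.

\begin{lm}\label{filt}
The cofibre of $\KK|\X^{m-1}_\bullet|\to\KK|\X^m_\bullet|$ is $\bigvee_\Gamma\Sigma^\infty(Z_\Gamma)_{h\Aut(\Gamma)}$, where $\Gamma$ runs over the isomorphism classes of indecomposables of size $m$.
\end{lm}

\begin{proof}
Let $\mathcal I_n$ be the groupoid of flags of length $n$ whose last term is indecomposable of size $m$. A face operator either keeps the last term or lowers its size. So the groupoids $\X_n^{m-1}\sqcup\mathcal I_n$ form a simplicial subobject of $\X^m_\bullet$. Its quotient by $\X^{m-1}_\bullet$ is
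\[(\mathcal I_\bullet)_+\simeq\bigvee_\Gamma(Z_\Gamma)_{h\Aut(\Gamma)}.\]
We thus have a simplicial map $\Sigma^\infty(\mathcal I_\bullet)_+\to\KK(\X^m_\bullet)/\KK(\X^{m-1}_\bullet)$. By unique decomposition, $\X^m_n$ is the product of $\X^{m-1}_n$ and the free monoid on $\mathcal I_n$. So this map is an equivalence in each degree, by (R1).
\end{proof}

\begin{lm}\label{cells}
Let $\Gamma$ be indecomposable. Then $Z_\Gamma$ is contractible unless $\Gamma/A$ is one of the following, where $1\leq j\leq k$:
\begin{itemize}
\item $v$, an isolated vertex, or $\ell$, a loop at the base point; here $Z_\Gamma\simeq S^1$;
\item $h_j^+$ or $h_j^-$, an edge labelled $j$ that leaves or enters the base point; here $Z_\Gamma\simeq S^1$;
\item $w_j$, an edge labelled $j$ that is disjoint from the base point; here $Z_\Gamma\simeq S^2$.
\end{itemize}
\end{lm}

\begin{proof}
The objects $\Gamma$ and $\Gamma/A$ have the same poset of subobjects, so let $A=1$. If $\Phi=*$, then $\Gamma=\ell$ and $\mathcal P_\Gamma$ is empty.

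Suppose that $*\neq\Phi\neq\Gamma$. Being indecomposable, $\Gamma$ has no loop at the base point, so every $\Delta\in\mathcal P_\Gamma$ contains a second vertex. Then $\Delta\supset\Delta\cap\Phi\subset\Phi$ contracts $\mathcal P_\Gamma$.

Suppose that $\Phi=\Gamma$ and that the base point is not isolated. Then $\Gamma$ is a tree with the base point as a leaf. The edge at this leaf is the least element of $\mathcal P_\Gamma$, unless $\Gamma=h_j^\pm$, in which case $\mathcal P_\Gamma$ is empty.

In the remaining case $\Gamma=\Phi=T_+$ for a tree $T$, and $\mathcal P_\Gamma$ is the poset of nonempty proper subtrees of $T$. It is empty for $v$ and consists of two incomparable points for $w_j$. If $T$ has at least two edges, deleting its leaves gives a nonempty subtree $T^\circ$. A proper subtree $\Delta$ misses some leaf, and so does the subtree $\langle\Delta,T^\circ\rangle$ spanned by $\Delta$ and $T^\circ$. Then $\Delta\subset\langle\Delta,T^\circ\rangle\supset T^\circ$ contracts $\mathcal P_\Gamma$.
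\end{proof}

The group $A$ acts by right translations on the exact functor $A_+\wedge-:\C_1\to\C_A$. This defines an assembly map
\[\alpha:BA_+\wedge\KW(\C_1,s)\to\KW(\C_A,s).\]

\begin{pr}\label{Kgraphs}
The map $\alpha$ is an equivalence. Moreover $[v]=-[\ell]$ in $\pi_0\KW(\C_1,s)$, and $[\ell]:\mathbb S\to\KW(\C_1,s)$ is an equivalence.
\end{pr}

\begin{proof}
For each $k$, assembly respects the filtration by size. Each graph $\Delta$ listed in Lemma~\ref{cells} has no nontrivial automorphism, since edges are oriented, and the complement of its base point is contractible. So $A_+\wedge\Delta$ is the only object of $\C_{A,k}$ with quotient $\Delta$, and its automorphisms are the right translations. By Lemmas~\ref{filt} and~\ref{cells}, assembly is an equivalence on every filtration quotient. Hence $\alpha$ is an equivalence.

Now take $A=1$. By the same lemmas, $\KW(\C_{1,k},i)$ is built from the $2k+2$ cells $v,\ell,h_j^\pm$ of dimension $0$ by attaching the $k$ cells $w_j$ of dimension $1$. Its homology is that of a complex $\Z^k\to\Z^{2k+2}$, whose cokernel is the Grothendieck group $K_0(\C_{1,k})$. The two endpoints of $w_j$ give the relations
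\[[v]+[h_j^+]=[w_j]=[v]+[h_j^-].\]
So the cokernel is generated by the $k+2$ classes $v$, $\ell$ and $h_j:=[h_j^\pm]$. Comparing ranks, it is free on them, and the differential is injective.

By \eqref{levels}, the homology of $\KW(\C_1,s)$ is therefore that of the simplicial abelian group $[k]\mapsto\Z\{v,\ell,h_1,\dots,h_k\}$. The generators $v,\ell$ are degenerate for $k\geq1$, and the $h_j$ are degenerate for $k\geq2$. For $k=1$, the faces of $h_1$ are the point and the uncontracted edge, of class $v+\ell$. The normalised complex is thus
\[\Z h_1\longrightarrow\Z v\oplus\Z\ell,\qquad h_1\longmapsto-(v+\ell).\]
Its homology is $\Z$ in degree $0$, generated by $\ell=-v$. A homology equivalence of connective spectra is an equivalence.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th-K}}

Write $\R_A$ for $\R_A(E)$ with $E$ a point. It is symmetric monoidal under wedge sum. Consider
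\[\Sigma^\infty_+BA\xrightarrow{\ a\ }\KK(\R_A)\xrightarrow{\ b\ }\KW(\C^c_A,s)\xrightarrow{\ c\ }\KW(\F_A,i).\]
The map $a$ comes from the object $A_+\wedge S^1$ and its right translations. The map $b$ comes from the monoidal functor $\R_A\to s\C_A^c$ that bisects every edge and orients both halves towards the midpoint. The map $c$ comes from $\Gamma\mapsto\pi_1(\Gamma)\rtimes A$. This functor is exact. It inverts collapses, it preserves pushouts along injections by van Kampen's theorem, and it sends an injection $\Delta\subset\Gamma$ to the inclusion of a free factor, as one sees by extending a maximal tree of $\Delta/A$ to one of $\Gamma/A$.

The composite $cb$ is $\KK(\R_A)\to\KK(i\F_A)\to\KW(\F_A,i)$. The first of these maps is an equivalence by Lemma~\ref{outer} for $X=Y$, and the second by Proposition~\ref{plusS}. So $b$ is injective on homotopy groups.

Followed by the equivalence of Lemma~\ref{resol}, the composite $ba$ is $\alpha\circ(BA_+\wedge\sigma)$, where $\sigma:\mathbb S\to\KW(\C_1,s)$ is the class of the bisected circle. This class is $[v]+2[\ell]=[\ell]$. By Proposition~\ref{Kgraphs}, $ba$ is an equivalence. So $b$ is also surjective on homotopy groups.

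Thus $b$ is an equivalence, and so is $a$. Under $\KK(\R_A)\simeq K(Y,Y)$, the map $a$ is the map of Theorem~\ref{th-K}\,(2).\qed

\begin{rem}\label{rq}
The corresponding step of \cite{Dj} uses th\'eor\`eme 8.12 there, which asserts that a preordered set $\mathfrak D_A(G)$ of decompositions of a free $A$-group $G$ is contractible. This fails in rank $2$ whenever $A\neq1$. Let $y,z$ be an $A$-basis, let $z'={}^a z$ with $a\neq1$, and write $(t,u)$ for the decomposition $(\langle t\rangle,\langle u\rangle)$. Then $\mathfrak D_A(G)$ is equivalent to a poset of dimension $1$, and it contains the circuit
\begin{multline*}
\langle y,z\rangle<(yz,z)>\langle yz,z'\rangle<(z'yz,z)>\langle z'y,z\rangle\\
<(z'y,z)>\langle y,z'\rangle<(y,z)>\langle y,z\rangle
\end{multline*}
through eight pairwise non-isomorphic objects. The problem lies in lemme 8.7 of \cite{Dj}, whose second hypothesis only says that a certain nerve is a flag complex. The proofs above do not use this poset, and they show that both Hodge decompositions hold as stated.
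\end{rem}

\end{document}
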